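# From Gaussian Molecules to an Exponential Gravitational Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermitian matrix model with heat kernel propagator on a closed Riemannian manifold is studied in the continuum limit. Herbst has shown that each vacuum diagram yields the Einstein-Hilbert action to first order in the squared propagator length $\alpha$. In the continuum limit the number of vertices grows as $1/\alpha$, and all orders become comparable. Here they are summed, with a rigorous error bound that is uniform in the graph. Whenever the gyration radius of the vacuum bubble tends to zero, the Lagrangian becomes an exponential of the scalar curvature, and no other curvature invariant survives.

For a monomial potential of degree $d\ge3$, this condition is proved for every finite matrix size and every dimension. The limiting action is $\int\sqrt g\,\exp\big(\frac{d^2+2d-2}{24d}\,aR\big)$, where $a$ is the world sheet area. Its stationary Einstein metrics have positive curvature, while those of its Einstein-Hilbert truncation have negative curvature.

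## 1 Introduction and overview

Since the work of 't Hooft [1] and of Brézin, Itzykson, Parisi and Zuber [2], the ribbon graphs of matrix integrals have served as discretized string world sheets. A Gaussian propagator embeds them in flat space [3]. Herbst [4] recently replaced flat space by a $D$-dimensional Riemannian manifold $(\mathcal M,g)$, using the action

$$
\frac{N}{(2\pi\alpha)^{D/2}}\int_{\mathcal M}dx\,\Big(\frac1{2\lambda}\operatorname{Tr}M\,\mathrm e^{-\frac\alpha2\Delta_g}M+\sum_d t_d\operatorname{Tr}M^d\Big)
$$

for a Hermitian $N\times N$ matrix field. Throughout, $\mathcal M$ is smooth, closed and connected, $dx$ is the Riemannian volume, and the scalar curvature $R$ is positive on spheres.

The free energy is a formal sum over skeletons $\gamma$, that is, connected graphs with $v$ vertices and $e\ge1$ edges, with loops and multiple edges allowed:

$$
\hat{\mathcal F}=\sum_\gamma\frac{w(\gamma)\,W_\gamma}{(2\pi\alpha)^{D/2}},\qquad
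W_\gamma=\big((2\pi\alpha)^{e-v+1}\det\Delta'\big)^{D/2}\int\prod_i dx_i\prod_{\text{edges }ij}G(\alpha,x_i,x_j).\tag{1}
$$

Here $G$ is the heat kernel of $\frac12\Delta_g$ and $\Delta'$ is the reduced Laplacian matrix of $\gamma$. The flat space weight $w(\gamma)$ is a factor depending only on the couplings and vertex degrees, times the sum of $N^{2-2h}(\det\Delta')^{-D/2}$ over the Wick pairings with skeleton $\gamma$, where $h$ is the genus.

Herbst's result is that, for fixed $\gamma$,

$$
W_\gamma=\int_{\mathcal M}dx\,\Big(1+\frac\alpha{12}\mathcal V R\Big)+O_\gamma(\alpha^2),\qquad \mathcal V=e+v-1-\mathcal I,\tag{2}
$$

with the gravitational graph invariant $\mathcal I$ recalled in Section 2. He applies (2) in the continuum limit $\alpha\to0$, $v\to\infty$ with fixed area $\alpha v$. In that limit $\alpha\mathcal V$ is of order one, and nothing controls the remainder.

The first main result replaces (2) by a formula that holds uniformly in the graph. Let $\Omega_{ij}$ be the effective resistance in $\gamma$ with unit edge resistances. Let $R_{\rm gyr}^2(\gamma)=\alpha Dv^{-2}\sum_{i<j}\Omega_{ij}$ be the squared gyration radius of the associated Gaussian molecule [4, 5].

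*For every $a>0$ there is a constant $C=C(\mathcal M,g,a)$ such that, for all skeletons and all $\alpha>0$ with $\alpha e\le a$,*

$$
\boxed{\ \Big|\ln W_\gamma-\ln\int_{\mathcal M}dx\,\exp\Big(\frac\alpha{12}\mathcal V(\gamma)R\Big)\Big|\le C\,\alpha e\,\big(\alpha+R_{\rm gyr}(\gamma)\big)^{1/12}.\ }\tag{3}
$$

No assumption is made on the degrees, the genus or the metric, and $\mathcal M$ need not be simply connected. For fixed $\gamma$, (3) reproduces the Einstein-Hilbert term in (2). In the continuum limit it covers every phase with $R^2_{\rm gyr}=o(\alpha v)$, including the bounded, logarithmic and power law phases considered in [4].

The second main result needs no assumption on the phase. Take the potential $t_d\operatorname{Tr}M^d$ with $d\ge3$. Let $\hat{\mathcal F}_v$ and $\hat w_v$ be the parts of $\hat{\mathcal F}$ and $\sum_\gamma w(\gamma)$ with $v$ vertices, all genera included.

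*For all fixed $N\ge1$ and $D\ge1$, as $v\to\infty$ with $dv$ even and $\alpha v\to a>0$,*

$$
\boxed{\ \frac{(2\pi\alpha)^{D/2}\hat{\mathcal F}_v}{\hat w_v}\longrightarrow\int_{\mathcal M}dx\,\exp\Big(\frac{d^2+2d-2}{24\,d}\,aR\Big).\ }\tag{4}
$$

Several earlier results are close. Carneiro and von Gersdorff [6] expand a fixed Feynman graph to second order in the curvature. For a single heat kernel, the exponentiation of $R$ is due to Parker, Toms and Jack [7]. For chains, limits with scalar curvature potentials were proved by Andersson and Driver [8] and by Smolyanov, von Weizsäcker and Wittich [9]. The high-dimensional Laplace expansion of [10] requires the number of variables to be small compared with the large parameter, which excludes $v\sim1/\alpha$.

Our derivation embeds $\mathcal M$ in Euclidean space and uses ambient Gaussian kernels, as [9] does for chains. The vertices can then be integrated out one at a time by the classical star-mesh transformation. The error in each step is estimated by integration by parts with a small auxiliary mass, an idea from the low temperature expansion of Bricmont, Fontaine, Lebowitz, Lieb and Spencer [11].

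Section 2 collects facts on resistor networks and settles the conjectures of [4] on $\mathcal I$. Section 3 gives estimates for Gaussian molecules on an embedded manifold. Sections 4 and 5 prove (3) and (4), and Section 6 discusses their limits. Two local expansions are derived in the appendices.

## 2 Skeletons as resistor networks

A network $\Gamma$ is a connected graph on $n$ vertices with conductances $c_{ij}\ge0$, Laplacian $L$ and energy $\mathcal E(f)=\sum_{i<j}c_{ij}|f_i-f_j|^2$. The effective resistance $r_{ij}$ is a metric, and $|f_i-f_j|^2\le r_{ij}\mathcal E(f)$; see [12] for background. The diameter of $\Gamma$ is $\max r_{ij}$. For $n\ge2$ and a vertex $k$, put

$$
\epsilon_k=\Big(\sum_jc_{kj}\Big)^{-1},\qquad q_k=\sum_jc_{kj}r_{kj},\qquad T_k=\sum_jc_{kj}r_{kj}^2,\tag{5}
$$

with sums over $j\ne k$. For $n=1$ put $q_k=T_k=0$. Since $r_{kj}\ge\epsilon_k$, we have $q_k\ge1$ for $n\ge2$, and Cauchy-Schwarz gives $\epsilon_kq_k^2\le T_k$.

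Fix a root $o$ and let $f^o_i=r_{io}$. The Green function grounded at $o$ is $\frac12(f^o_i+f^o_j-r_{ij})$. Its defining equation, evaluated on the diagonal, gives

$$
(Lf^o)_k=2-q_k-2\delta_{ko},\tag{6}
$$

the case $k=o$ being the definition of $q_o$. Summing over $k$ gives Foster's identity $\sum_kq_k=2(n-1)$.

The star-mesh transformation removes a vertex $k$. With $p_j=\epsilon_kc_{kj}$, the new network $\tilde\Gamma$ has conductances $c_{ij}+p_ip_j/\epsilon_k$. Writing $\bar f=\sum_jp_jf_j$, completion of the square shows that

$$
\mathcal E(f)=\tilde{\mathcal E}(f)+|f_k-\bar f|^2/\epsilon_k,\qquad \det L'=\det\tilde L'/\epsilon_k.\tag{7}
$$

Resistances between the remaining vertices are unchanged.

Now remove all vertices other than $o$, in any order. By (6), $f_k^o-\overline{f^o}=\epsilon_k(2-q_k)$ at each step. Hence

$$
\sum_{k\ne o}\epsilon_k(q_k-2)^2=\mathcal E(f^o),\tag{8}
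$$

where $\epsilon_k$ and $q_k$ are evaluated at the moment $k$ is removed.

### 2.1 The gravitational graph invariant

For a skeleton with unit resistances, define

$$
\mathcal S=\sum_{\text{edges }ij}(\Omega_{io}-\Omega_{jo})^2,\qquad \mathcal T=\sum_{\text{edges }ij}\Omega_{ij}^2.
$$

By (6), $\mathcal S=\sum_i(2-q_i)f_i^o$, and $f^o\cdot Lf^{o'}=\mathcal S-2\Omega_{oo'}$. The symmetry of $L$ then shows that $\mathcal S$ is independent of the root, a known property of the resistance curvature $1-q_i/2$ [13].

The invariant of [4] is

$$
\mathcal I=2\sum_i\Delta'^{-1}_{ii}+\sum_{i,j}\Delta'_{ij}\big(\Delta'^{-1}_{ii}\Delta'^{-1}_{jj}-(\Delta'^{-1}_{ij})^2\big).
$$

Inserting the grounded Green function gives

$$
\mathcal I=\sum_i(2-q_i)f_i^o+\tfrac12\mathcal S+\tfrac12\mathcal T=\tfrac32\mathcal S+\tfrac12\mathcal T.\tag{9}
$$

So $\mathcal I$ is independent of the root, as conjectured in [4]. From $\Omega_{io}^2\le\Omega_{io}\mathcal S$, the triangle inequality, $\Omega_{ij}\le1$ on edges, and Foster's identity, we get

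$$
\max\Omega_{ij}\le\mathcal S\le\mathcal T\le v-1.\tag{10}
$$

In particular $0\le e-v+1\le\mathcal V\le2e$.

The bounds conjectured in [4] for $d$-regular graphs with $v\ge2$ follow, although we shall not need them. Equation (10) gives $\mathcal I\le2(v-1)$. Foster's identity gives $\mathcal T\ge(v-1)^2/e$ and $\mathcal S\ge(v-1)/e$, so $\mathcal I\ge(v-1)(v+2)/2e\ge v/d$. For even $d$ the graph has no bridges. Cinkir [14] proved that the tau constant, which equals $\frac14\mathcal S+\frac1{12}\sum_{\text{edges}}(1-\Omega_{ij})^2$, is then at most $e/12$. This is equivalent to $\mathcal I\le v-1$.

### 2.2 Diameter and radius of gyration

Every vertex $i$ of a skeleton has a vertex $j$ with $\Omega_{ij}\ge\frac12\max\Omega$. Along a path from $j$ to $i$, the resistance to $i$ drops by at most one per step. Hence $\sum_l\Omega_{il}\ge\frac18(\max\Omega)^2$. Summing over $i$ gives

$$
(\alpha\max\Omega)^2\le16\,\alpha v\,R_{\rm gyr}^2(\gamma)/D.\tag{11}
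$$

### 2.3 Networks of bounded length

We say that $\Gamma$ has *length at most* $\ell$ if it arises by star-mesh transformations from a parent network whose edge resistances sum to at most $\ell$. A skeleton with edge resistances $\alpha$ has length at most $\alpha e$. Such networks have three properties.

First, the diameter is at most $\ell$, and $\mathcal E(r(\cdot,A))\le\ell$ for every nonempty vertex set $A$. Indeed, $r(\cdot,A)$ changes by at most $1/c$ across a parent edge of conductance $c$, and the step (7) can only lower the energy.

Second, for each $\varrho>0$ there is a vertex set $A$ with

$$
\max_i r(i,A)\le\varrho,\qquad |A|-1\le2\ell/\varrho.\tag{12}
$$

To see this, take a maximal set with mutual distances greater than $\varrho$. A closed walk around a spanning tree of the parent visits all its points and has length at most $2\ell$.

Third,

$$
\sum_kT_k\le C\ell\ln^2(2n).\tag{13}
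$$

Here we use Bourgain's theorem [15] in the following form: every $n$-point metric space has a random nonempty subset $A$ such that $\mathbb E|r(i,A)-r(j,A)|\ge c\,r_{ij}/\ln(2n)$ for all $i,j$, with an absolute constant $c>0$. Square this inequality, sum it against $c_{ij}$, and use $\mathcal E(r(\cdot,A))\le\ell$.

## 3 Gaussian molecules on an embedded manifold

By Nash's theorem [16], $\mathcal M$ embeds isometrically in a Euclidean space. Wrapping each coordinate on a large circle, we may assume that $\mathcal M$ lies on a round sphere in some $\mathbb R^Q$.

Let $\Pi(x)$ be the tangent projection. Let $B$ be the second fundamental form in $\mathbb R^Q$, and $H=\operatorname{tr}B$. Tensors act on ambient vectors through $\Pi$. The Gauss equation reads $R=|H|^2-|B|^2$.

From now on networks have length at most $\ell\le a$. Constants $C,c,\delta_0$ depend only on the embedded manifold and on $a$. Define a measure on $\mathcal M^n$ by

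$$
d\mu_\Gamma=\frac{(\det L')^{D/2}}{(2\pi)^{D(n-1)/2}}\,\mathrm e^{-\mathcal E(x)/2}\prod_idx_i,
$$

where $\mathcal E(x)$ uses distances in $\mathbb R^Q$. By (7), integrating over $x_k$ gives exactly

$$
J_{\epsilon_k}(\bar x)\,d\mu_{\tilde\Gamma},\qquad J_\epsilon(z)=(2\pi\epsilon)^{-D/2}\int_{\mathcal M}dx\,\mathrm e^{-|x-z|^2/2\epsilon}.\tag{14}
$$

Appendix A shows that $J_\epsilon(z)\le\mathrm e^{C\epsilon}$ for all $z\in\mathbb R^Q$. It also shows that, for small $\epsilon$ and a small normal vector $\nu$ at $\hat x\in\mathcal M$,

$$
\ln J_\epsilon(\hat x+\nu)=-\frac{|\nu|^2}{2\epsilon}+\frac12H\cdot\nu+\epsilon\Big(\frac{|B|^2}4-\frac{|H|^2}8\Big)+O(\epsilon^2+|\nu|^2).\tag{15}
$$

### 3.1 Gaussian bounds

For a source $b\in(\mathbb R^Q)^n$ with $\sum_ib_i=0$, we have

$$
\int\mathrm e^{b\cdot x}d\mu_\Gamma\le\exp\Big(C\ln^3(2n)+\tfrac12b\cdot L^{-1}b\Big).\tag{16}
$$

To prove this, solve $Lf=b$ and write $b\cdot x-\frac12\mathcal E(x)=\frac12b\cdot f-\frac12\mathcal E(x-f)$. Integrate out the vertices, always choosing one with smallest $T_k$. When $j$ vertices remain, (13) gives $\epsilon_k\le C\ln^2(2j)/j$. The shift by $f$ only changes the argument of $J$, so each integration costs at most $\mathrm e^{C\epsilon_k}$. The last one gives the volume of $\mathcal M$.

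Let $\delta\le\delta_0$ be a small parameter with $n\le2a/\delta$, and put $\Theta=\ln^3(1/\delta)$. We write $X\lesssim Y$ or $X=\tilde O(Y)$ for $|X|\le C\Theta^CY$. A smooth interaction $U$ on $\mathcal M^n$ is called *admissible* if

$$
U\le\Theta,\qquad \int\mathrm e^Ud\mu_\Gamma\ge\mathrm e^{-2\Theta}.
$$

Let $\mathbb P$, $\mathbb E$ and $\|\cdot\|_p$ refer to the probability measure proportional to $\mathrm e^U\mu_\Gamma$.

Take a scalar source $b$ with $\sum_ib_i=0$ and put $\sigma^2=b\cdot L^{-1}b$. By (16), each component of $\sum_ib_ix_i$ exceeds $t\sigma$ in modulus with probability at most $2\mathrm e^{C\Theta-t^2/2}$. Therefore, for each fixed $p$,

$$
\Big\|\sum_ib_ix_i\Big\|_p\lesssim\sigma,\qquad\text{in particular}\quad\|x_i-x_j\|_p\lesssim\sqrt{r_{ij}}.\tag{17}
$$

A union bound gives a constant $C_1$, the same for all admissible $U$, such that

$$
\mathcal G=\{|x_i-x_j|^2\le C_1\Theta\,r_{ij}\text{ for all }i,j\}\quad\text{satisfies}\quad\mathbb P(\mathcal G)\ge1-\delta^2.\tag{18}
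$$

### 3.2 Schwinger-Dyson equation and an approximate Wick rule

Let $U$ be admissible. Suppose that weights $\pi_i\ge\max(1,q_i)$ satisfy $\|\nabla_iU\|_2\lesssim\pi_i$, where $\nabla_i$ is the tangential gradient in $x_i$. Regard $\pi$ as a diagonal matrix. For a mass $m>0$ and the dipole $b=\delta_j-\delta_k$, put

$$
\phi=(L+m\pi)^{-1}b,\qquad\eta_{kj}^2=(b-L\phi)\cdot L^{-1}(b-L\phi).
$$

Fix $k$ and let $\xi_j=x_j-x_k$. Denote by $\langle\cdot\rangle_x$ the centered Gaussian average with

$$
\langle\xi_j\otimes\xi_l\rangle_x=g_{jl}\Pi(x),\qquad g_{jl}=\tfrac12(r_{kj}+r_{kl}-r_{jl}).
$$

*Let $P$ be a product of one component of each of $\xi_{j_1},\dots,\xi_{j_s}$, with $s=2$ or $4$. For any fixed smooth function $f$ on $\mathcal M$,*

$$
\mathbb E\big[f(x_k)(P-\langle P\rangle_{x_k})\big]\lesssim\sum_{t=1}^s\Big(\eta_{kj_t}+\frac1m\Big)\prod_{t'\ne t}\sqrt{r_{kj_{t'}}}.\tag{19}
$$

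*Moreover,*

$$
\sum_{k<j}c_{kj}\eta_{kj}^2\le3\Big(m\ell\sum_i\pi_i\Big)^{1/2}.\tag{20}
$$

For (19), start from $\int_{\mathcal M}\nabla F=-\int_{\mathcal M}FH$. It gives the Schwinger-Dyson equation

$$
\mathbb E[\nabla_iF]=\mathbb E\big[F\,\big(\Pi(x_i)(Lx)_i-\nabla_iU-H(x_i)\big)\big].
$$

The normal part of $(Lx)_i$ is bounded by $C\sum_jc_{ij}|x_i-x_j|^2$, whose $L^2$ norm is $\tilde O(q_i)$ by (17). So the right side equals $\mathbb E[F(Lx)_i]+\tilde O(\pi_i\|F\|_2)$.

The matrix $(L+m\pi)^{-1}$ has nonnegative entries, and $\mathbf 1^T(L+m\pi)=m\mathbf 1^T\pi$. Hence $\sum_i\pi_i|\phi_i|\le2/m$. Multiply the Schwinger-Dyson equation by $\phi_i$ and sum over $i$. Using $\phi\cdot Lx=\xi_j-(b-L\phi)\cdot x$ and (17), we obtain

$$
\mathbb E[F\xi_j]=\sum_i\phi_i\,\mathbb E[\nabla_iF]+\tilde O\big((\eta_{kj}+1/m)\|F\|_2\big).
$$

Take for $F$ the product of $f(x_k)$ and the remaining factors of $P$. The operator $\sum_i\phi_i\nabla_i$ maps $f(x_k)$ to $O(1/m)$. It maps $\xi_l$ to

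$$
\phi_l\Pi(x_l)-\phi_k\Pi(x_k)=g_{jl}\Pi(x_k)+O\big(\eta_{kj}\sqrt{r_{kl}}+|\xi_l|/m\big),
$$

because $|\phi_l-\phi_k-g_{jl}|\le\eta_{kj}\sqrt{r_{kl}}$ by Cauchy-Schwarz for $L^{-1}$. This proves the case $s=2$. For $s=4$ it leaves three terms of degree two. Apply the case $s=2$ to them, using $|g_{jl}|\le\sqrt{r_{kj}r_{kl}}$.

For (20), let $0=\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $\pi^{-1}L$. The dipoles satisfy $\sum_{k<j}c_{kj}bb^T=L$, so expansion in eigenvectors gives

$$
\sum_{k<j}c_{kj}\eta_{kj}^2=\sum_{t\ge2}\Big(\frac m{\lambda_t+m}\Big)^2.
$$

Take $A$ as in (12), and let $\lambda^A_t$ be the eigenvalues with Dirichlet conditions on $A$. Interlacing gives $\lambda_{t+|A|}\ge\lambda_t^A$. The diagonal entries of the Dirichlet Green function are at most $\varrho$, so $\sum_t1/\lambda_t^A\le\varrho\sum_i\pi_i$. The sum is therefore at most $2\ell/\varrho+m\varrho\sum_i\pi_i$. Optimizing $\varrho$ proves (20).

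## 4 Integrating out the embedding coordinates

For real vertex couplings $u_i$, consider

$$
U(x)=\sum_i\Big(u_iR(x_i)-\frac{T_i}{16}|B|^2(x_i)\Big),\qquad W(\Gamma,u)=\int\mathrm e^Ud\mu_\Gamma.\tag{21}
$$

We show that this form is preserved, up to small errors, when a vertex is removed. The extrinsic term is determined by the network, and it vanishes when one vertex is left.

### 4.1 A single vertex

Let $n\ge2$. In Section 3.2 take $\pi_i=q_i$ and $m=(n/\ell)^{3/5}$, and put $\beta_k=\sum_jc_{kj}\eta_{kj}^2$. By Markov's inequality there is a vertex $k$ at which each of $q_k$, $T_k$, $|u_k|$ and $\beta_k$ is at most four times its average. Remove it, write $\epsilon=\epsilon_k$, and set

$$
\tilde u_j=u_j+p_j\Big(u_k-\frac s8\Big),\qquad s=\epsilon(q_k-2)^2.\tag{22}
$$

Quantities belonging to $(\tilde\Gamma,\tilde u)$ carry a tilde.

*Suppose that $\sum_i|u_i|\le2\ell$ and that the diameter is at most $\rho$. Put $\delta=\min(\rho,\ell/n)$. If $\delta\le\delta_0$ and $\tilde W\ge\mathrm e^{-\Theta}$, then*

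$$
\ln(W/\tilde W)\lesssim\delta^{1/11}\,\ell/n.\tag{23}
$$

By Foster's identity, (13), (20) and $T_k\le\rho q_k$, the chosen vertex satisfies

$$
q_k\le8,\qquad\epsilon,s\le T_k\lesssim\delta,\qquad|u_k|\le8\ell/n,\qquad\beta_k\le C(\ell/n)^{1/5}.
$$

Consequently

$$
\sum_jp_jr_{kj}\le8\epsilon,\qquad\sum_jp_jr_{kj}^{3/2}\le\epsilon\sqrt{q_kT_k}\lesssim\epsilon\sqrt\delta.\tag{24}
$$

Let $\tilde{\mathcal G}\supset\mathcal G$ be the event (18) restricted to pairs $i,j\ne k$. We estimate

$$
\Xi=U-\tilde U+\ln J_\epsilon(\bar x)
$$

in four steps.

**The vertex integral.** On $\tilde{\mathcal G}$, the triangle inequality, (24) and $\epsilon\le r_{kj}$ give $|x_j-\bar x|\lesssim\sqrt{r_{kj}}$. Some $j$ has $r_{kj}\le8\epsilon$, so $\bar x$ lies within $\tilde O(\sqrt\epsilon)$ of $\mathcal M$. Write $\bar x=\hat x+\nu$, where $\hat x$ is the nearest point of $\mathcal M$.

The normal part of $x_j-\hat x$ is $\frac12B_{\hat x}(x_j-\bar x,x_j-\bar x)+O(|x_j-\bar x|^3)$. Averaging with the weights $p_j$ and using (24) gives $|\nu|\lesssim\epsilon$. By (15), $\ln J_\epsilon(\bar x)\lesssim\delta$ on $\tilde{\mathcal G}$.

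On $\mathcal G$ we also have $|x_k-\hat x|\lesssim\sqrt\epsilon$. There $\nu=\nu_0+\tilde O(\epsilon\sqrt\delta)$ and

$$
\ln J_\epsilon(\bar x)=\Phi+\tilde O(\delta^{3/2}),\tag{25}
$$

where, with all tensors evaluated at $x_k$,

$$
\nu_0=\frac12\sum_jp_jB(\xi_j-\bar\xi,\xi_j-\bar\xi),\qquad
\Phi=-\frac{|\nu_0|^2}{2\epsilon}+\frac12H\cdot\nu_0+\epsilon\Big(\frac{|B|^2}4-\frac{|H|^2}8\Big).
$$

**Its Gaussian average.** Let $K_{ij}\Pi$ be the Gaussian covariance of $\xi_i-\bar\xi$ and $\xi_j-\bar\xi$. By (7), $\bar\xi$ is independent of these variables and has covariance $\epsilon\Pi$. Thus

$$
\sum_jp_jK_{ij}=0,\qquad r_{kj}=\epsilon+K_{jj},\qquad r_{ij}=K_{ii}+K_{jj}-2K_{ij}.
$$

Put $\kappa_1=\sum_jp_jK_{jj}=\epsilon(q_k-1)$ and $\kappa_2=\sum_{i,j}p_ip_jK_{ij}^2$. Then $s=(\kappa_1-\epsilon)^2/\epsilon$, and

$$
Y:=\frac12\Big(\sum_iT_i-\sum_i\tilde T_i\Big)=\frac1\epsilon\Big(\sum_jp_jr_{kj}^2-\frac12\sum_{i,j}p_ip_jr_{ij}^2\Big)=2\Big(\epsilon-\frac{\kappa_2}\epsilon\Big)-s.
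$$

Wick's theorem gives $\langle\nu_0\rangle=\frac12\kappa_1H$ and $\langle|\nu_0|^2\rangle=\frac14(\kappa_1^2|H|^2+2\kappa_2|B|^2)$. With the Gauss equation,

$$
\langle\Phi\rangle=-\frac s8|H|^2+\frac14\Big(\epsilon-\frac{\kappa_2}\epsilon\Big)|B|^2=-\frac s8R+\frac Y8|B|^2.\tag{26}
$$

**The change of the potential.** From (21), (22) and (26),

$$
\begin{aligned}
U-\tilde U=-\langle\Phi\rangle_{x_k}&+\Big(u_k-\frac s8\Big)\sum_jp_j\big(R(x_k)-R(x_j)\big)\\
&-\frac1{16}\sum_{j\ne k}(T_j-\tilde T_j)\big(|B|^2(x_j)-|B|^2(x_k)\big).
\end{aligned}
$$

The triangle inequality gives $|r_{kj}^2-r_{ij}^2|\le r_{ki}(2r_{kj}+r_{ki})$. Therefore

$$
|T_j-\tilde T_j|=\frac{p_j}\epsilon\Big|\sum_ip_i(r_{kj}^2-r_{ij}^2)\Big|\le p_j(2q_kr_{kj}+T_k).
$$

Together with (24) and (25), and for $\delta_0$ small, this yields

$$
|\Xi|\le C\ \text{ on }\tilde{\mathcal G},\qquad
\Xi=\Phi-\langle\Phi\rangle_{x_k}+\tilde O(\sqrt\delta\,\ell/n)\ \text{ on }\mathcal G.\tag{27}
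$$

**Comparison of the integrals.** The event $\tilde{\mathcal G}$ does not involve $x_k$, and $\tilde U$ is admissible. So (14) and (18) give

$$
W\,\mathbb E[\mathrm e^{-\Xi};\tilde{\mathcal G}]=\tilde W\,\tilde{\mathbb P}(\tilde{\mathcal G})=\tilde W\,(1+O(\delta^2)).
$$

The first bound in (27) implies $W\ge c\tilde W$. Hence $U$ is admissible too, and (17) and (18) apply to it.

The variable $\Phi-\langle\Phi\rangle_{x_k}$ is $\tilde O(\delta)$, both pointwise on $\mathcal G$ and in $L^2$. We expand $\mathrm e^{-\Xi}$ on $\mathcal G$ and use $\mathbb P(\mathcal G^c)\le\delta^2$ and $\delta\le\ell/n$ to get

$$
\ln(W/\tilde W)=\mathbb E\big[\Phi-\langle\Phi\rangle_{x_k}\big]+\tilde O(\sqrt\delta\,\ell/n).
$$

By (13), $|\nabla_iU|\lesssim1\le q_i$, so the Wick rule (19) applies to the monomials of $\Phi$. Summing them by Cauchy-Schwarz and (24) gives

$$
\mathbb E\big[\Phi-\langle\Phi\rangle_{x_k}\big]\lesssim\sqrt\epsilon\Big(\sum_jp_j(\eta_{kj}+1/m)^2\Big)^{1/2}\le\epsilon\sqrt{\beta_k}+\frac{\sqrt\epsilon}m\lesssim(\ell/n)^{11/10}.
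$$

The same expectation is also $\tilde O(\delta)$. Since $\min\big(\delta,(\ell/n)^{11/10}\big)\le\delta^{1/11}\ell/n$, this proves (23).

### 4.2 All vertices

*If $\Gamma$ has diameter $\rho$ and $\sum_i|u_i|\le\ell$, then*

$$
\Big|\ln W(\Gamma,u)-\ln\int_{\mathcal M}dx\,\mathrm e^{u_*R}\Big|\le C\ell\rho^{1/12},\qquad u_*=\sum_iu_i-\frac18\mathcal E(f^o).\tag{28}
$$

As in Section 2.1, $\mathcal E(f^o)$ does not depend on $o$.

Remove vertices by the rule of Section 4.1 until a single vertex $o$ remains. Let $W_j$ be the integral (21) when $j$ vertices are left. By (8), the numbers $s$ add up to $\mathcal E(f^o)\le\ell$. So $\sum_i|u_i|\le2\ell$ throughout, and $W_1=\int\mathrm e^{u_*R}$ lies between two positive constants.

With $\delta_j=\min(\rho,\ell/j)$, the errors (23) of the steps with $\delta_j\le\delta_0$ have a sum of at most

$$
C\sum_j\frac\ell j\,\delta_j^{1/11}\ln^C(1/\delta_j)\le C\ell\rho^{1/12}.\tag{29}
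$$

It remains to check the lower bound on $\tilde W$ that (23) assumes.

Suppose first that $\rho\le\rho_0$, a small constant, and use induction on $j$. If $|\ln(W_{j-1}/W_1)|\le1$, then $W_{j-1}\ge\mathrm e^{-\Theta}$, so (23) applies to the next step. By (29), $|\ln(W_j/W_1)|\le C\ell\rho^{1/12}\le1$. This proves (28) for small diameter.

Next we show that every network with $j$ vertices, length at most $a$ and $\sum_i|u_i|\le2a$ satisfies

$$
W(\Gamma,u)\ge\exp\big(-C\ln^2(2j)\big).\tag{30}
$$

Take $A$ as in (12), and join one of its points to all the others by new edges of resistance $\varrho$. The resulting network $\Gamma^+$ has length at most $3a$ and diameter at most $4\varrho$. Fix $\varrho$ so small that the case just proved applies with $3a$ in place of $a$. Then $W(\Gamma^+,0)\ge c$.

There are at most $2a/\varrho$ new edges. Each increases the energy and multiplies $\det L'$ by at most $1+a/\varrho$. Hence $\mu_\Gamma\ge c\,\mu_{\Gamma^+}$. By (13), the potentials of both networks are $O(\ln^2(2j))$, and (30) follows.

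Finally let $\rho>\rho_0$. By (30), the estimate (23) holds for all steps with $j>j_0$, where $j_0$ is a constant. For $j\le j_0$, the bounds (16) and (30) give $|\ln W_j|\le C$. Thus $|\ln(W/W_1)|\le C$. This is (28), because $\ell\ge\rho>\rho_0$.

### 4.3 The heat kernel amplitude

Let $\Gamma$ be the skeleton $\gamma$ with edge resistances $\alpha$, so that $r_{ij}=\alpha\Omega_{ij}$ and $\ell=\alpha e$. With $\xi=x'-x$, define $\omega$ by

$$
(2\pi\alpha)^{D/2}G(\alpha,x,x')=\exp\Big(-\frac{|\xi|^2}{2\alpha}+\omega(x,x')\Big).
$$

Then $W_\gamma=\int\mathrm e^{U_1}d\mu_\Gamma$ with $U_1=\sum_{\text{edges}}\omega(x_i,x_j)$.

We may assume that $\alpha$ is small. Otherwise only finitely many skeletons and a compact range of $\alpha$ occur, and (3) holds by continuity. For small $\alpha$, Appendix B shows that on all of $\mathcal M\times\mathcal M$

$$
\begin{gathered}
\omega\le C\alpha,\qquad|\nabla\omega|\le C\big(\sqrt\alpha+|\xi|^3/\alpha\big),\\
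\omega=\frac\alpha{12}R+\frac1{12}\operatorname{Ric}(\xi,\xi)-\frac{|B(\xi,\xi)|^2}{24\alpha}+O\big(\alpha^{3/2}+|\xi|^5/\alpha\big).
\end{gathered}\tag{31}
$$

Since $|H|^2+2|B|^2=R+3|B|^2$, the explicit terms for an edge $ij$ have the Gaussian average

$$
\frac\alpha{24}\big(2+2\Omega_{ij}-\Omega_{ij}^2\big)R-\frac\alpha8\Omega_{ij}^2|B|^2.
$$

Assign half of this to each end of the edge, and call the total $U_0$. It has exactly the form (21), with $\sum_i|u_i|\le\ell/8$. Foster's identity and (9) give

$$
u_*=\frac\alpha{24}\big(2e+2(v-1)-\mathcal T\big)-\frac\alpha8\mathcal S=\frac\alpha{12}\mathcal V.\tag{32}
$$

To compare $U_0$ with $U_1$, put $U_\theta=(1-\theta)U_0+\theta U_1$ and $Z(\theta)=\int\mathrm e^{U_\theta}d\mu_\Gamma$. By (28), $Z(0)\ge c$. As long as $Z(\theta)\ge Z(0)/2$, the interaction $U_\theta$ is admissible with $\delta=\alpha$.

Let $d_i$ be the degree of $i$. By (17) and (31), the gradient condition of Section 3.2 holds with $\pi_i=q_i+d_i$, and $\sum_i\pi_i\le4e$. Since $r_{ij}\le\alpha$ on edges, the remainder in (31) and the transfer of half the average to the other end each cost $\tilde O(\alpha^{3/2})$ per edge. With $m=\alpha^{-3/5}$, equations (19) and (20) give

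$$
\begin{aligned}
\frac{d\ln Z}{d\theta}=\mathbb E_\theta[U_1-U_0]&\lesssim e\alpha^{3/2}+\sqrt\alpha\sum_{\text{edges}}\Big(\eta_{ij}+\frac1m\Big)\\
&\lesssim e\Big(\alpha^{3/2}+\alpha(m\alpha)^{1/4}+\frac{\sqrt\alpha}m\Big)\lesssim e\,\alpha^{11/10}.
\end{aligned}
$$

Loops contribute $\eta_{ii}=0$. The right side is uniformly small, so by continuity the condition $Z(\theta)\ge Z(0)/2$ persists on $[0,1]$. Hence

$$
|\ln W_\gamma-\ln W(\Gamma,u)|\le C\,\alpha e\,\alpha^{1/12}.
$$

Combining this with (28), (32) and (11) proves (3). ∎

## 5 The matrix model in the continuum limit

Consider a set of skeletons with $\alpha e\le a$ whose weights $w(\gamma)$ have a common sign. The weights may also be restricted to one genus. An example is the set of all diagrams with given $v$ and $h$ for a monomial potential.

Let $\hat w$ be the total weight, $\langle\cdot\rangle_{\hat w}$ the corresponding average, and $R^2_{\rm gyr}=\langle R^2_{\rm gyr}(\gamma)\rangle_{\hat w}$. By (3) and Jensen's inequality, this set contributes

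$$
\frac{\hat w}{(2\pi\alpha)^{D/2}}\Big[\int_{\mathcal M}dx\,\big\langle\mathrm e^{\alpha\mathcal VR/12}\big\rangle_{\hat w}+O\big((\alpha+R_{\rm gyr})^{1/12}\big)\Big]\tag{33}
$$

to the free energy. When the bubbles shrink, the Lagrangian is therefore a function of $R$ alone.

### 5.1 The sum over genera at finite $N$

We now prove (4). Constants may here depend on $d$, $N$ and $D$. The diagrams with $v$ vertices are the connected pairings of $dv$ half-edges, weighted by $N^{2-2h}(\det\Delta')^{-D/2}$. Since $2h\le e$ and $1\le\det\Delta'\le2^e$, any two weights differ by a factor of at most $\mathrm e^{Cv}$.

For $d\ge3$ a uniform pairing is connected with probability bounded away from zero [17]. So the weighted probability of any event is at most $\mathrm e^{Cv}$ times its probability for uniform pairings.

Fix an integer $m\ge1$. Call an edge *good* if the vertices within distance $m$ of its ends induce a tree. Every other edge has a cycle of length at most $2m+2$ in this neighborhood. If more than $2^{-m}v$ edges are bad, greedy selection gives $s=\lceil c_mv\rceil$ vertex-disjoint cycles of such lengths, for a small constant $c_m>0$.

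A cycle of length $j$ can be specified in at most $(vd^2)^j$ ways. Any $t\le dv/4$ prescribed pairs occur with uniform probability at most $(2/dv)^t$. The weighted probability of finding $s$ disjoint short cycles is thus at most

$$
\frac{\mathrm e^{Cv}}{s!}\Big(\sum_{j\le2m+2}(2d)^j\Big)^s\longrightarrow0.
$$

We may therefore assume that at most $2^{-m}v$ edges are bad.

For a good edge $ij$, use unit resistances and solve $L\phi=\delta_i-\delta_j$. Define a trial function $\psi$ as follows. At depth $t<m$ in the tree it equals $d^{-1}(d-1)^{-t}$ on the side of $i$ and the negative of this on the side of $j$. Elsewhere it is zero. A geometric sum gives $\mathcal E(\psi)=2/d+O(2^{-m})$. With $\chi=\phi-\psi$ we get

$$
0\le\mathcal E(\chi)=\Omega_{ij}-\frac4d+\mathcal E(\psi)=\Omega_{ij}-\frac2d+O(2^{-m}).
$$

Foster's identity gives $\sum_{\text{edges}}\Omega_{ij}<v=2e/d$. Hence

$$
\sum_{\text{good edges}}\mathcal E(\chi)\le C2^{-m}v,\qquad\sum_{\text{edges}}\Big|\Omega_{ij}-\frac2d\Big|\le C2^{-m}v.\tag{34}
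$$

On the tree of depth $m$, the oscillation of $\chi$ is at most $\sqrt{(2m+1)\mathcal E(\chi)}$. Outside the tree $\chi$ is harmonic, so the maximum principle extends this bound to the whole graph. For all but a bounded number of edges $\psi_o=0$, and then

$$
\Omega_{io}-\Omega_{jo}=\phi_i+\phi_j-2\phi_o=\chi_i+\chi_j-2\chi_o.
$$

Every remaining edge contributes at most one to $\mathcal S$. So (34) gives $\mathcal S\le Cm2^{-m}v+C_m$.

Letting first $v$ and then $m$ tend to infinity, and using (9), we find that in probability

$$
\frac{\mathcal S}v\to0,\qquad\frac{\mathcal T}v\to\frac2d,\qquad\frac{\mathcal I}v\to\frac1d,\qquad\frac{\mathcal V}v\to\frac d2+1-\frac1d.
$$

These ratios are bounded, so they also converge in mean. By (10), $R_{\rm gyr}^2\le\alpha D\langle\mathcal S\rangle_{\hat w}\to0$. Since $\alpha e=d\alpha v/2$ stays bounded, (33) applies and proves (4). ∎

In [4] the limit of $\langle\mathcal I\rangle/\langle v\rangle$ was expected to depend on $D$ and $N$, and a phase with $R_{\rm gyr}^2\sim aD$ was considered possible. At large fixed vertex number and finite $N$, the limit is always $1/d$, and that phase does not occur.

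### 5.2 Stationary metrics

Define the cosmological constant as in [4], so that

$$
\Lambda^{-1}=\lim\frac\alpha6\langle\mathcal V\rangle_{\hat w}=\frac{d^2+2d-2}{12d}\,a.
$$

The Lagrangian in (4) is then $f(R)=\mathrm e^{R/2\Lambda}$. The Euler-Lagrange equation of $\int f(R)$ is

$$
f'R_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Delta_g-\nabla_\mu\nabla_\nu)f'=0.
$$

Its solutions with constant scalar curvature are exactly the metrics with $R_{\mu\nu}=\Lambda g_{\mu\nu}$.

For $D\ge3$, the truncation $f=1+R/2\Lambda$ gives $R_{\mu\nu}=-\frac{2\Lambda}{D-2}g_{\mu\nu}$ instead. At these metrics $|R/2\Lambda|=D/(D-2)>1$, whatever the value of $a$. They lie outside the range in which the truncation is accurate, and summing the higher orders reverses the sign of the curvature.

## 6 Concluding remarks

We have determined the continuum limit of the vacuum amplitudes to all orders in the curvature, for every sequence of graphs whose gyration radius tends to zero. The Einstein-Hilbert action is the linearization of the result.

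The condition on the gyration radius cannot be dropped. For a cycle with $\alpha v=a$, one has $\mathcal V=v$ and $W_\gamma=(2\pi a)^{D/2}\operatorname{Tr}\mathrm e^{a\Delta_g/2}$. The heat trace expansion [18] gives

$$
W_\gamma-\int dx\,\mathrm e^{aR/12}=\frac{a^2}{720}\int dx\,\big(|\mathrm{Riem}|^2-|\mathrm{Ric}|^2\big)+O(a^3).
$$

This difference is independent of $v$, and on $S^2$ it is nonzero for small $a$.

Several questions remain open. We do not expect the exponent $1/12$ to be optimal. At fixed genus, (33) holds, but we have not determined for which $D$ the bubbles shrink. Finally, our limit is taken at bounded area $\alpha v$. Summing over all areas at a critical coupling would require control of the constant in (3) as $a\to\infty$, and we make no claim about convergence of the full perturbation series.

## A The vertex integral

Near $\hat x$, parametrize $\mathcal M$ over its tangent space by $x=\hat x+y+\frac12B(y,y)+O(|y|^3)$, where all corrections are normal. The volume element is $1+\frac12|B(y,\cdot)|^2+O(|y|^3)$.

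For small normal $\nu$, the phase $|x-\hat x-\nu|^2$ has a unique minimum at $y=0$. It is nondegenerate, with value $|\nu|^2$ and quadratic part $|y|^2-\nu\cdot B(y,y)$. Laplace's method with parameters gives, uniformly,

$$
J_\epsilon(\hat x+\nu)=\mathrm e^{-|\nu|^2/2\epsilon}\Big(\det(1-\nu\cdot B)^{-1/2}+\epsilon\,j(\hat x,\nu)+O(\epsilon^2)\Big),
$$

with $j$ smooth. At $\nu=0$ the phase is $|y|^2+\frac14|B(y,y)|^2+O(|y|^5)$, so

$$
j(\hat x,0)=\tfrac12|B|^2-\tfrac18\big(|H|^2+2|B|^2\big).
$$

Taking the logarithm gives (15).

Since $-|\nu|^2/2\epsilon+C|\nu|\le C^2\epsilon/2$, the bound $J_\epsilon\le\mathrm e^{C\epsilon}$ holds for small $\epsilon$ in a fixed tubular neighborhood of $\mathcal M$. Outside it, $J_\epsilon\le C\epsilon^{-D/2}\mathrm e^{-c/\epsilon}\le1$ for small $\epsilon$. For $\epsilon$ bounded below, $J_\epsilon$ is bounded, and the estimate holds after enlarging $C$.

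## B The heat kernel in ambient coordinates

Write $\operatorname{dist}$ for the geodesic distance. On a fixed neighborhood of the diagonal,

$$
(2\pi\alpha)^{D/2}\mathrm e^{\operatorname{dist}^2/2\alpha}G=A_0+\alpha A_1+O(\alpha^2),
$$

uniformly together with spatial derivatives [19, Theorem 1.1]. The coefficients are smooth, with $A_0=1+\frac1{12}\operatorname{Ric}(\xi,\xi)+O(|\xi|^3)$ and $A_1=\frac1{12}R+O(|\xi|)$ [4, 6].

A geodesic with unit tangent $y$ has ambient curvature $|B(y,y)|$. Comparing its arc length with its chord gives

$$
\operatorname{dist}^2-|\xi|^2=\tfrac1{12}|B(\xi,\xi)|^2+O(|\xi|^5).
$$

This difference is smooth near the diagonal, so its gradient is $O(|\xi|^3)$. Separating the cases $|\xi|\le\sqrt\alpha$ and $|\xi|>\sqrt\alpha$, we obtain the expansion and the gradient bound in (31) near the diagonal.

Because $\mathcal M$ lies on a round sphere, $\operatorname{dist}$ is at least the spherical distance. Hence $\operatorname{dist}^2-|\xi|^2\ge c|\xi|^4$ everywhere. Near the diagonal this gives

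$$
\omega\le C\alpha+C|\xi|^2-c|\xi|^4/2\alpha\le C'\alpha.
$$

Away from the diagonal we use two standard facts for closed manifolds [20, Chapter 5]. The first is Varadhan's formula, that $\alpha\ln G\to-\frac12\operatorname{dist}^2$ uniformly. The second is $|\nabla\ln G|\le C(\operatorname{dist}/\alpha+\alpha^{-1/2})$ for $\alpha\le1$. For small $\alpha$ they give $-C/\alpha\le\omega\le0$ and $|\nabla\omega|\le C/\alpha$. Since $|\xi|$ is bounded below in this region, all three statements in (31) hold there as well.
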